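\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem,hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Cc}{\mathrm C_{\mathrm c}}
\newcommand*{\Cz}{\mathrm C_0}
\newcommand*{\Gc}{\Gamma_{\mathrm c}}
\newcommand*{\Sect}{\mathfrak S}
\newcommand*{\A}{\mathfrak A}
\newcommand*{\B}{\mathfrak B}
\newcommand*{\E}{\mathfrak E}
\newcommand*{\Hils}{\mathcal H}
\newcommand*{\R}{\mathbb R}
\newcommand*{\dd}{\,\mathrm d}
\newcommand*{\norm}[1]{\lVert#1\rVert}
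\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Iterated crossed products for groupoid functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F\colon L\to H$ be a continuous functor between locally compact, locally Hausdorff groupoids with Haar systems. We prove that crossed products by $L$ decompose along $F$, first by the kernel and then by $H$, if and only if the Haar system of $L$ disintegrates continuously over that of $H$. Actions are arbitrary upper semicontinuous Fell bundles, and no countability assumptions are made. The criterion covers groupoid fibrations and all functors to \'etale groupoids. Up to Morita--Rieffel equivalence, every continuous functor gives a decomposition.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

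Along which functors can a groupoid crossed product be computed in two steps? Let $F\colon L\to H$ be a continuous functor with kernel $G$, and let $L$ act on a $\Cst$-algebra $A$. We would like $H$ to act on $A\rtimes G$ so that
\[
(A\rtimes G)\rtimes H\cong A\rtimes L.
\]
We model actions by Fell bundles and crossed products by full section algebras. So the question is whether restricting the sections of a Fell bundle $\B$ over $L$ to the fibres of $F$ produces a Fell bundle over $H$ with section algebra $\Cst(L,\B)$.

Buss and Meyer \cite[Theorem 6.2]{BM} prove this when $F$ is a fibration, which means that $(F,r)\colon L\to H\times_{H^0}L^0$ is an open surjection. Their groupoids are second countable and their Fell bundles are separable and saturated. They also take the Disintegration Theorem and the Equivalence Theorem for these bundles as hypotheses. They expect that the countability assumptions can be removed, and that the fibration condition is not needed for \'etale groupoids.

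Our main result, Theorem~\ref{the:main}, removes all these hypotheses and replaces the fibration condition by a necessary and sufficient one. Let $\nu$ and $\mu$ be the Haar systems of $L$ and $H$. The decomposition holds for all Fell bundles over $L$ if and only if it holds for the trivial line bundle, and this happens if and only if
\[
\nu^x=\int\lambda^{h,x}\dd\mu^{F(x)}(h)
\]
for a continuous family of measures $\lambda$ along $(F,r)$. This map need be neither surjective nor open. The word ``decomposition'' is made precise in Definition~\ref{def:decomposition}. It asks that the isomorphism respect the grading by $H$ on quasi-continuous sections, as the one in \cite{BM} does.

The criterion fails for some functors, such as the inclusion $\mathbb Z\to\R$. But the obstruction disappears up to Morita--Rieffel equivalence. Theorem~\ref{the:Morita} gives a decomposition of this weaker kind for \emph{every} continuous functor, with a skew product in place of the kernel.

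The idea of the proof is to avoid disintegrating representations. A single Cauchy--Schwarz inequality in the convolution algebra gives both the positivity needed to build the Fell bundle over $H$ and the estimate that identifies its section algebra. Applied to $H$, the same inequality lets us recover $\lambda$ from a decomposition.

For group extensions, iterated crossed products go back to Green \cite{Green} and Fell and Doran \cite[VIII.6]{FD}. Functors to \'etale groupoids or gradings by inverse semigroups are treated, under various further assumptions, in \cite{DKR,BM17,Nesh}, and extensions by group bundles in \cite{IKRSW}. The closest recent work is that of Buss, Holkar and Meyer \cite{BHM2}. For Hausdorff groupoids, they develop the representation theory of arbitrary Fell bundles without countability assumptions, and they prove the decomposition for the projection from a transformation groupoid. Our estimates combine the Schur test in \cite[Lemma 6.8]{BM} with the idea from \cite{BHM1,BHM2} of replacing measure theory by inner products on fibre products. The proof of necessity is inspired by relative continuity in the theory of integrable actions \cite{Exel,Meyer}. We do not treat reduced section algebras; see \cite{DKR,LaLonde} for results on these.

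Section~\ref{sec:sections} collects facts about quasi-continuous sections. Section~\ref{sec:Haar} introduces disintegrations of Haar systems, and Section~\ref{sec:estimates} proves the norm estimates. Section~\ref{sec:crossed} constructs the Fell bundle over $H$ and proves the main theorem. Section~\ref{sec:applications} treats fibrations, \'etale groupoids and arbitrary functors.

\section{Quasi-continuous sections}
\label{sec:sections}

A \emph{space} is a locally Hausdorff, locally compact topological space. A \emph{chart} is a Hausdorff open subset. Banach bundles are upper semicontinuous and have a continuous local section through each element. We use the same letter for a bundle, its restrictions and its obvious pull-backs.

Let $\E$ be a Banach bundle over a space $X$. For a chart $U$, let $\Gc(U,\E)$ consist of the continuous sections on $U$ with compact support. Let $\Gamma_C(U,\E)$ consist of those supported in the compact set $C\subseteq U$. We extend such sections by zero. Their linear span $\Sect(X,\E)$ is the space of \emph{quasi-continuous} sections. By partitions of unity, the charts in any one cover of $X$ suffice to span it.

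A subset of $\Sect(X,\E)$ is \emph{bounded} if it lies in a finite sum of supremum norm balls in spaces $\Gamma_C(U,\E)$. A multilinear map is bounded if it preserves bounded sets. We write $f_n\to f$ if $f_n-f\in\varepsilon_nB$ for a bounded set $B$ and scalars $\varepsilon_n\to0$. Density refers to this convergence, which is preserved by bounded multilinear maps.

A \emph{continuous family of measures} along a continuous map $p\colon X\to Y$ with Hausdorff fibres consists of Radon measures $\beta^y$ on $p^{-1}(y)$ with the following property. If $V,W$ are charts with $p(V)\subseteq W$ and $f\in\Cc(V)$, then $y\mapsto\beta^y(f)$ is continuous on $W$. It suffices to check this for one such pair of charts around each point of $X$. We do not require full support, and $\beta^y=0$ is allowed.

We use the following standard facts. Each reduces to a statement on charts; compare \cite[Appendix B]{BM17} and \cite[Appendix A]{MW}.
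\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} A $\Cc(U)$-submodule of $\Gc(U,\E)$ with dense values in each fibre is dense. Approximations to a section may be supported in any compact neighbourhood of its support. With the Stone--Weierstra\ss{} Theorem, this shows that elementary tensors span dense subspaces on fibre products over Hausdorff spaces.
\item\label{S2} Extension by zero from an open subspace, multiplication by a continuous function and restriction to a closed subspace $Z$ are bounded. By Tietze's Theorem, a section on $U\cap Z$ supported in $C$ extends to one supported in a given compact neighbourhood of $C$, with at most twice the norm. So bounded subsets of $\Sect(Z,\E)$ lift to bounded subsets of $\Sect(X,\E)$.
\item\label{S3} If $Y$ is Hausdorff, then $X\times_YX'$ is closed in $X\times X'$. So for a continuous, contractive multiplication of bundles, the product $f(x)g(x')$ of quasi-continuous sections is quasi-continuous on $X\times_YX'$. It depends boundedly on $f$ and $g$.
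\item\label{S4} Continuous families of measures may be pulled back, composed and restricted to open subsets. Integration is a bounded map $\Sect(X,p^*\E)\to\Sect(Y,\E)$. It is surjective if all $\beta^y$ are non-zero, because locally $f$ is the integral of $\chi\cdot(f/\beta(\chi))\circ p$ for a suitable $\chi\ge0$.
\end{enumerate}

The next lemma is a quantitative form of \cite[Proposition B.2]{BM17}.

\begin{lemma}
\label{lem:glue}
Let $Z\subseteq X$ be closed. Let $T_U$ be bounded linear maps from $\Gc(U,\E)$ to a fixed Banach space, for all charts $U$. Assume that they are compatible with inclusions of charts and that $T_U=0$ if $U\cap Z=\emptyset$. Given compact subsets $C_i$ of charts $U_i$, $1\le i\le n$, there is a constant $c$ with
\[
\Bigl\lVert\sum T_{U_i}f_i\Bigr\rVert\le c\sup_{z\in Z}\Bigl\lVert\sum f_i(z)\Bigr\rVert
\qquad\text{for all }f_i\in\Gamma_{C_i}(U_i,\E).
\]
Hence the maps $T_U$ come from a bounded linear map on $\Sect(Z,\E)$.
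\end{lemma}

\begin{proof}
Let $f=\sum f_i$ and $\varepsilon>\sup_Z\norm{f(z)}$. If $n=1$, then $\{\norm{f(x)}\ge2\varepsilon\}$ is a compact subset of $U_1\setminus Z$. Choose $\chi\in\Cc(U_1\setminus Z)$ with $0\le\chi\le1$ and $\chi=1$ on this set. Then $T_{U_1}f=T_{U_1}((1-\chi)f)$ and $\norm{(1-\chi)f}_\infty\le2\varepsilon$.

For $n>1$, fix compact neighbourhoods $C_i'$ of $C_i$ in $U_i$. The compact set $\{z\in Z:\norm{f_n(z)}\ge\varepsilon\}$ lies in $\bigcup_{i<n}C_i$. For $i<n$, choose $\chi_i\ge0$ in $\Cc(U_n\cap\operatorname{int}C_i')$ whose sum is at most $1$ everywhere and equals $1$ on this set. Then $g=(1-\sum\chi_i)f_n$ has norm at most $\varepsilon$ on $Z$, and
\[
\sum_{i\le n}T_{U_i}f_i=T_{U_n}g+\sum_{i<n}T_{U_i}(f_i+\chi_if_n).
\]
The sections $f_i+\chi_if_n$ are supported in $C_i'$, and their sum $f-g$ has norm at most $2\varepsilon$ on $Z$. The estimate follows by induction. The last claim follows from \ref{S2}.
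\end{proof}

A \emph{groupoid} $K$ is a topological groupoid whose arrows form a space and whose object space $K^0$ is Hausdorff. The fibres $xK=r^{-1}(x)$ and $Kx=s^{-1}(x)$ are then closed and Hausdorff. A \emph{weak Haar system} is a left invariant continuous family of measures $(\kappa^x)$ along $r$. It is a \emph{Haar system} if each $\kappa^x$ has full support. We write $\kappa_x$ for the image of $\kappa^x$ under inversion.

A \emph{Fell bundle} $\B$ over $K$ is a Banach bundle with a continuous multiplication and involution that obey the usual algebraic rules, such that $\norm{ab}\le\norm a\norm b$, $\norm{b^*b}=\norm b^2$ and $b^*b\ge0$. It need not be saturated or separable. For a weak Haar system, \ref{S3} and \ref{S4} make $\Sect(K,\B)$ a $^*$-algebra with
\[
(fg)(k)=\int f(m)g(m^{-1}k)\dd\kappa^{r(k)}(m),\qquad f^*(k)=f(k^{-1})^*.
\]
Thus juxtaposition of sections means convolution. We use a dot for pointwise products. In particular, $(d\cdot f)(k)=d(r(k))f(k)$ if $d$ is a continuous function on $K^0$ or lies in the unitisation of $\Gamma_0(K^0,\B)$.

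As in \cite{BM}, the section algebra $\Cst(K,\B)$ is the Hausdorff completion of $\Sect(K,\B)$ in the largest bounded $\Cst$-seminorm. This seminorm exists by Proposition~\ref{pro:bounded} below. For Hausdorff groupoids with Haar systems, \cite{BHM2} shows that the $I$-norm gives the same algebra. We omit $\B$ from the notation if it is the trivial line bundle.

\section{Haar systems and functors}
\label{sec:Haar}

Let $F\colon L\to H$ be a continuous functor between groupoids. Write $L_h$ and $L_U$ for the preimages of $h\in H$ and $U\subseteq H$. Each $L_h$ is closed in $L$. The \emph{kernel} $G=F^{-1}(H^0)$ is locally closed because $H^0$ is. So it is a groupoid, with $G^0=L^0$. It is the union of the closed subgroupoids $G_y=L_{1_y}$ for $y\in H^0$. For a function $\varphi$ on a subset of $H$, we abbreviate $(\varphi\circ F)\cdot f$ to $\varphi\cdot f$.

\begin{definition}
Let $\nu$ and $\mu$ be Haar systems on $L$ and $H$. A \emph{disintegration} of $\nu$ along $F$ is a continuous family of measures $(\lambda^{h,x})$ along $(F,r)\colon L\to H\times_{r,F}L^0$ such that
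\begin{equation}
\label{eq:dis}
\nu^x=\int\lambda^{h,x}\dd\mu^{F(x)}(h)\qquad\text{for all }x\in L^0.
\end{equation}
\end{definition}

\begin{lemma}
A disintegration is unique if it exists. It is invariant, that is, $l\lambda^{h,s(l)}=\lambda^{F(l)h,r(l)}$. The measures $\lambda^x=\lambda^{1_{F(x)},x}$ form a weak Haar system on $G$.
\end{lemma}

\begin{proof}
For $f\in\Cc(xL)$, the function $h\mapsto\lambda^{h,x}(f)$ is a continuous density of $F_*(f\nu^x)$ with respect to $\mu^{F(x)}$. Such a density is unique because $\mu^{F(x)}$ has full support. So the invariance of $\nu$ and $\mu$ implies that of $\lambda$. The family $(\lambda^x)$ is a pull-back of $\lambda$ and hence continuous.
\end{proof}

We call $F$ a \emph{partial fibration} if $(F,r)$ is open. For fibrations, the following construction is \cite[Theorem 5.1]{BM}.

\begin{proposition}
\label{pro:partial}
Let $F$ be a partial fibration, and let $(\lambda^x)$ and $\mu$ be Haar systems on $G$ and $H$. Put $\lambda^{h,x}=l\lambda^{s(l)}$ for any $l\in L_h\cap xL$, and $\lambda^{h,x}=0$ if there is no such $l$. Then \eqref{eq:dis} defines a Haar system on $L$ with disintegration $\lambda$. Conversely, if a disintegration has full support in all fibres, then $F$ is a partial fibration.
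\end{proposition}

\begin{proof}
The measures $\lambda^{h,x}$ are well defined and invariant, and they have full support. Let $p=(F,r)$ map a chart $V$ into a chart $W$, and let $f\in\Cc(V)$. The function $\lambda(f)$ vanishes outside a compact subset of the open set $p(V)$. Since $p$ is open, it suffices to show that $\lambda(f)\circ p$ is continuous on $V$. The map $(l,\gamma)\mapsto(l,l\gamma)$ identifies an open subset of $L\times_{s,r}G$ with $V\times_WV$. So for $\chi\in\Cc(V)$, the function $\chi(l)f(l\gamma)$ is continuous with compact support on this subset. Its integral over $\gamma$ is $\chi\cdot(\lambda(f)\circ p)$, which is therefore continuous.

Thus $\nu$ is a continuous family. It is invariant and has full support because this holds for $\lambda$ and $\mu$. For the converse, $p(V)$ is the union of the open sets $\{\lambda(f)\ne0\}$ for $f\in\Cc(V)$.
\end{proof}

\subsection{Convolution along the fibres}

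Fix a disintegration $\lambda$ and a Fell bundle $\B$ over $L$. Let $\lambda_{h,x}$ be the image of $\lambda^{h^{-1},x}$ under inversion. These measures live on $L_h\cap Lx$, are right invariant, and disintegrate $\nu_x$ over $\mu_{F(x)}$. For composable $h,k\in H$, define the product of $f\in\Sect(L_h,\B)$ and $g\in\Sect(L_k,\B)$ in $\Sect(L_{hk},\B)$ by
\[
(fg)(l)=\int f(m)g(m^{-1}l)\dd\lambda^{h,r(l)}(m)=\int f(ln^{-1})g(n)\dd\lambda_{k,s(l)}(n).
\]
This product is bounded by \ref{S3} and \ref{S4}. Invariance and Fubini's Theorem show that it is associative and that $(fg)^*=g^*f^*$. On $\Sect(G_y,\B)$, it is the usual convolution.

For $f\in\Sect(L,\B)$, let $f_h$ be the restriction to $L_h$. For $a\in\Sect(G,\B)$, let $a_y$ be the restriction to $G_y$. Given $f,g\in\Sect(L,\B)$, put
\[
(f\star g)(h,l)=(f_hg_{h^{-1}F(l)})(l)\qquad\text{for }r(h)=F(r(l)).
\]
This section is quasi-continuous, being the integral of $f(m)g(m^{-1}l)$ along the map $(m,l)\mapsto(F(m),l)$. If $f\in\Sect(L_U,\B)$, then it lies in $\Sect(U\times_{H^0}L,\B)$. By \eqref{eq:dis},
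\begin{equation}
\label{eq:conv}
(fg)(l)=\int(f\star g)(h,l)\dd\mu^{F(r(l))}(h).
\end{equation}
Similarly, $(ag)_h=a_{r(h)}g_h$ defines a bounded action of $\Sect(G,\B)$ on $\Sect(L,\B)$. It satisfies $f^*(ag)=(a^*f)^*g$ by \eqref{eq:conv}.

Now let $U\subseteq H$ be a chart and $f,g\in\Sect(L_U,\B)$. Define
\begin{align*}
[f,g](h,\gamma)&=(f_h^*g_h)(\gamma)=\int f(m)^*g(m\gamma)\dd\lambda_{h,r(\gamma)}(m),\\
\ip fg(\gamma)&=\int[f,g](h,\gamma)\dd\mu_{F(r(\gamma))}(h)=\int f(m)^*g(m\gamma)\dd\nu_{r(\gamma)}(m).
\end{align*}
These are bounded sesquilinear maps to $\Sect(U\times_{s,F}G,\B)$ and $\Sect(G,\B)$. Indeed, the pairs $(m,m\gamma)$ form the fibre product of two copies of $L_U$ over the Hausdorff space $U\times_{H^0}L^0$, so that \ref{S3} applies.

These constructions use only continuity and invariance. So they also apply to the identity functor on a groupoid $K$ with a weak Haar system. In that case the kernel is $K^0$ and $\lambda$ consists of point masses.

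\section{Norm estimates}
\label{sec:estimates}

Let $K$ be a groupoid with a weak Haar system $\kappa$ and a Fell bundle $\B$. A linear functional $\omega$ on $\Sect(K,\B)$ is \emph{positive} if $\omega(f^*f)\ge0$ for all $f$.

Let $V$ be a Hausdorff space with a continuous family of measures $(\beta_x)$ along a map $V\to K^0$. Form $V\times_{K^0}K$ using the range map. For $\Xi,\Xi'\in\Sect(V\times_{K^0}K,\B)$ and a continuous function $\varphi$ on $V$, put
\begin{align*}
(\Xi\mid\Xi')(k)&=\iint\Xi(v,m)^*\Xi'(v,mk)\dd\beta_{r(m)}(v)\dd\kappa_{r(k)}(m),\\
(T_\varphi\Xi)(m)&=\int\varphi(v)\Xi(v,m)\dd\beta_{r(m)}(v).
\end{align*}
Both are bounded maps to $\Sect(K,\B)$. For the first one, apply \ref{S3} to the fibre product over $V$.

\begin{lemma}
\label{lem:CS}
Let $\omega$ be a bounded positive functional on $\Sect(K,\B)$. Then $\omega((\Xi\mid\Xi))\ge0$. If $\beta_x(\abs\varphi^2)\le c$ for all $x$, then
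\[
\omega\bigl((T_\varphi\Xi)^*T_\varphi\Xi\bigr)\le c\,\omega((\Xi\mid\Xi)).
\]
\end{lemma}

\begin{proof}
The first claim is the case $\varphi=0$, $c=1$ of the second. By \ref{S1}, we may assume $\Xi=\sum\varphi_i\otimes f_i$ with $\varphi_i\in\Cc(V)$ and $f_i\in\Sect(K,\B)$. Then
\[
c(\Xi\mid\Xi)-(T_\varphi\Xi)^*T_\varphi\Xi=\sum_{i,j}f_i^*(m_{ij}\cdot f_j),\qquad
m_{ij}=c\beta(\overline{\varphi_i}\varphi_j)-\overline{\beta(\varphi\varphi_i)}\beta(\varphi\varphi_j).
\]
The continuous matrix function $(m_{ij})$ on $K^0$ is positive semidefinite by the Cauchy--Schwarz inequality. Let $(n_{ij})$ be its square root. The sum above equals $\sum_ig_i^*g_i$ with $g_i=\sum_jn_{ij}\cdot f_j$.
\end{proof}

\begin{lemma}
\label{lem:Schur}
In the setting of \S\textup{3.1}, let $U\subseteq H$ be a chart, and let $\varphi\in\Cc(U)$ satisfy $\mu^y(\abs\varphi^2)\le c$ for all $y$. Let $f_i\in\Sect(L_U,\B)$, $g_i\in\Sect(L,\B)$ and $\zeta=\sum(\varphi\cdot f_i)g_i$. Every bounded positive functional $\omega$ on $\Sect(L,\B)$ satisfies
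\[
\omega(\zeta^*\zeta)\le c\sum_{i,j}\omega\bigl(g_i^*\ip{f_i}{f_j}g_j\bigr).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:CS} with $K=L$, $V=U\times_{r,F}L^0$, $\beta_x=\mu^{F(x)}$ and $\Xi=\sum f_i\star g_i$. Then $T_\varphi\Xi=\zeta$ by \eqref{eq:conv}. It remains to prove
\begin{equation}
\label{eq:key}
(f\star g\mid f'\star g')=g^*\ip f{f'}g'.
\end{equation}
Fix $k\in L$, and let $x=r(k)$ and $y=F(x)$. By \ref{S3}, the sections
\[
P(m,n)=f(mn^{-1})g(n),\qquad P'(m,n)=f'(mn^{-1})g'(nk)
\]
are continuous with compact support on the Hausdorff space $Lx\times Lx$. We show that both sides of \eqref{eq:key} have the value
\[
I=\iiiint P(m,n)^*P'(m,n')\dd\lambda_{u,x}(n)\dd\lambda_{u,x}(n')\dd\nu_x(m)\dd\mu_y(u)
\]
at $k$. For fixed $m\in Lx$, the substitution $u=h^{-1}F(m)$ turns $\mu^{F(r(m))}$ into $\mu_y$, and
\[
(f\star g)(h,m)=\int P(m,n)\dd\lambda_{u,x}(n),\qquad
(f'\star g')(h,mk)=\int P'(m,n')\dd\lambda_{u,x}(n').
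\]
So the left side gives $I$. The right side gives
\[
\iint g(n)^*\ip f{f'}(nn'^{-1})g'(n'k)\dd\lambda_{F(n),x}(n')\dd\nu_x(n).
\]
By invariance, $\ip f{f'}(nn'^{-1})=\int f(mn^{-1})^*f'(mn'^{-1})\dd\nu_x(m)$. Disintegrating $\nu_x$ in the variable $n$ again gives $I$.
\end{proof}

The next proposition is a version of Renault's boundedness theorem \cite[Proposition 4.2]{Renault}. For Hausdorff groupoids with Haar systems, a stronger result is in \cite{BHM2}.

\begin{proposition}
\label{pro:bounded}
Let $C$ be a compact subset of a chart $U\subseteq K$. Choose $\varphi\in\Cc(U)$ with $0\le\varphi\le1$ and $\varphi|_C=1$, and let $c$ be an upper bound for all $\kappa^x(\varphi)$ and $\kappa_x(\varphi)$. Let $\Sect(K,\B)$ act on a vector space with a positive semidefinite inner product. Assume that $\ip\xi{f\eta}=\ip{f^*\xi}\eta$ and that the functionals $f\mapsto\ip\xi{f\xi}$ are bounded. Then
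\[
\norm{f\xi}\le c\norm f_\infty\norm\xi\qquad\text{for all }f\in\Gamma_C(U,\B).
\]
Hence $\Cst(K,\B)$ exists, and the action induces a representation of it on the Hausdorff completion.
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:Schur} for the identity functor on $K$. Here $d=\ip ff$ is a positive element of $\Gamma_0(K^0,\B)$ with $\norm d\le c\norm f_\infty^2$. For $e=(\norm d-d)^{1/2}$, we have $\norm dg^*g-g^*(d\cdot g)=(e\cdot g)^*(e\cdot g)$. Since $f=\varphi\cdot f$, the lemma gives $\norm{fg\xi}\le c\norm f_\infty\norm{g\xi}$ for all $g\in\Sect(K,\B)$. The same bound holds for $f^*$. Therefore
\[
\norm{f\xi}^2\le\norm\xi\,\norm{f^*f\xi}\le c\norm f_\infty\norm\xi\,\norm{f\xi}.\qedhere
\]
\end{proof}

\begin{corollary}
\label{cor:Schur}
Let $\pi$ be a nondegenerate representation of $\Cst(L,\B)$ on a Hilbert space $\Hils$. There is a representation $\pi_G$ of $\Cst(G,\B)$ on $\Hils$ with $\pi_G(a)\pi(g)=\pi(ag)$. For $\varphi,c,f_i$ as in Lemma~\textup{\ref{lem:Schur}} and $\xi_i\in\Hils$,
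\[
\Bigl\lVert\sum_i\pi(\varphi\cdot f_i)\xi_i\Bigr\rVert^2\le c\sum_{i,j}\bigl\langle\xi_i,\pi_G(\ip{f_i}{f_j})\xi_j\bigr\rangle.
\]
\end{corollary}

\begin{proof}
To get $\pi_G$, apply Proposition~\ref{pro:bounded} to the action of $\Sect(G,\B)$ on the algebraic tensor product $\Sect(L,\B)\otimes\Hils$, with inner product $\ip{\pi(g)\xi}{\pi(g')\xi'}$. The cyclic summands of $\pi$ are invariant under $\pi_G$. So for the inequality we may assume that $\pi$ has a cyclic vector $\xi$ and, by density, that $\xi_i=\pi(g_i)\xi$. This case is Lemma~\ref{lem:Schur}.
\end{proof}

\begin{lemma}
\label{lem:positive}
If $f\in\Sect(L_h,\B)$ and $y=s(h)$, then $f^*f\ge0$ in $\Cst(G_y,\B)$.
\end{lemma}

\begin{proof}
For a chart $V\subseteq L_h$ and $u\in\Gc(V,\B)$, define a positive element of $\Gc(G_{r(h)}^0,\B)$ by
\[
d_u(x)=\int u(z)u(z)^*\dd\lambda^{h,x}(z).
\]
Let $g\in\Sect(L_h,\B)$. Use Lemma~\ref{lem:CS} for $K=G_y$, the measures $\lambda_{h,x}$ along $s\colon V\to G_y^0$, and $\Xi(z,\gamma)=u(z)^*g(z\gamma)$. This section is quasi-continuous because $V\times_{s,r}G_y\cong V\times_{r,r}L_h$. Substitute $w=z\gamma$ in $(\Xi\mid\Xi)(k)$. The pair $(\gamma,w)$ then carries the product measure $\lambda_{1_y,r(k)}\times\lambda_{h,r(k)}$. For fixed $w$, the arrow $z=w\gamma^{-1}$ carries the measure $\lambda^{h,r(w)}$. Thus $(\Xi\mid\Xi)=g^*(d_u\cdot g)$, and this element is positive in $\Cst(G_y,\B)$.

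Write $f=\sum f_i$ with each $f_i$ supported in a chart. Let $d=\sum d_{f_i}$, $\varepsilon>0$ and $e=\varepsilon(d+\varepsilon)^{-1}$. The sections $u_i=(d+\varepsilon)^{-1/2}\cdot f_i$ satisfy $\sum d_{u_i}=1-e$. Hence
\begin{equation}
\label{eq:pos}
g^*g-g^*(e\cdot g)\ge0.
\end{equation}

Take $g=fb$ with $b\in\Sect(G_y,\B)$. For $u$ as above, $t=(ub)(w)$ satisfies
\[
t^*t=\int(u(z)^*t)^*b(z^{-1}w)\dd\lambda^{h,r(w)}(z).
\]
The Cauchy--Schwarz inequality for $\B_{s(w)}$-valued inner products gives $\norm t^2\le c_b\norm{d_u}$, where $c_b=\sup_x\int\norm{b(\gamma)}^2\dd\lambda_{1_y,x}(\gamma)$. For $u=e\cdot f_i$, we have $d_u\le ede\le\varepsilon$. So $\norm{e\cdot g}_\infty\to0$ as $\varepsilon\to0$.

The sections $e\cdot g$ are sums of sections with fixed compact supports in fixed charts. So Lemma~\ref{lem:glue}, with $Z=X=L_h$, shows that $g^*(e\cdot g)\to0$ in $\Cst(G_y,\B)$. Now \eqref{eq:pos} gives $b^*f^*fb\ge0$. Since the elements $b$ are dense, $f^*f\ge0$.
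\end{proof}

\section{Crossed products}
\label{sec:crossed}

We first construct a Fell bundle over $H$ from a disintegration $\lambda$ and a Fell bundle $\B$ over $L$. For fibrations, it is the one in \cite{BM}.

By Lemma~\ref{lem:positive}, $f^*g$ is a semidefinite inner product on $\Sect(L_h,\B)$ with values in $\Cst(G_{s(h)},\B)$. So $\norm f_h=\norm{f^*f}^{1/2}$ is a seminorm with $\norm{f^*g}\le\norm f_h\norm g_h$; see \cite[Chapter 1]{Lance}. Compose the inner product with states and apply Proposition~\ref{pro:bounded}. This gives $\norm{af}_h\le\norm a\norm f_h$ for $a\in\Sect(G_{r(h)},\B)$ with its $\Cst$-seminorm. For $g\in\Sect(L_k,\B)$ with $r(k)=s(h)$, it follows that
\[
\norm{fg}_{hk}^2=\norm{g^*(f^*f)g}\le\norm f_h^2\norm g_k^2.
\]
In particular, $\norm{f^*}_{h^{-1}}^2=\norm{ff^*}\le\norm f_h\norm{f^*}_{h^{-1}}$, so the involution is isometric. Let $\A_h=\Cst(L_h,\B)$ be the Hausdorff completion of $\Sect(L_h,\B)$. These spaces satisfy all axioms of a Fell bundle that do not involve the topology.

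\begin{lemma}
\label{lem:fibres}
The algebra $\Cst(G,\B)$ is a $\Cz(H^0)$-algebra with fibres $\Cst(G_y,\B)$.
\end{lemma}

\begin{proof}
Functions $\chi\in\Cz(H^0)$ act on $\Sect(G,\B)$ by central multipliers. These are bounded for the $\Cst$-seminorm because $(\norm\chi^2-\abs\chi^2)^{1/2}$ also acts. The action is nondegenerate. Restriction to $G_y$ induces a surjection from the fibre at $y$ onto $\Cst(G_y,\B)$. Conversely, the map from $\Sect(G,\B)$ to this fibre kills $\Sect(G\setminus G_y,\B)$. By Lemma~\ref{lem:glue}, it factors through a bounded $^*$-homomorphism on $\Sect(G_y,\B)$, which induces the inverse.
\end{proof}

Thus the algebras $\Cst(G_y,\B)$ form an upper semicontinuous field with section algebra $\Cst(G,\B)$; see \cite[Appendix C]{Williams}. For $f\in\Sect(L,\B)$, define a section of $\A$ by $\Phi(f)(h)=f_h$.

\begin{proposition}
\label{pro:bundle}
There is a unique topology making $\A$ a Fell bundle over $H$ such that $\Phi$ maps $\Sect(L_U,\B)$ into $\Gc(U,\A)$ for all charts $U$. The map $\Phi\colon\Sect(L,\B)\to\Sect(H,\A)$ is a bounded $^*$-homomorphism, and $\Gamma_0(H^0,\A)=\Cst(G,\B)$.
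\end{proposition}

\begin{proof}
Let $\Theta\in\Sect(U\times_{s,F}G,\B)$. The constant in Proposition~\ref{pro:bounded} may be chosen uniformly for the groupoids $G_y$. So the supremum of the $\Cst$-norms of $\Theta(h,\cdot)$ is a bounded seminorm in $\Theta$. If $\Theta$ is an elementary tensor, then $h\mapsto\Theta(h,\cdot)$ is a continuous section of the pull-back of the field above along $s$. By \ref{S1}, this holds for all $\Theta$.

Take $\Theta=[f,f]$ with $f\in\Sect(L_U,\B)$. We see that $h\mapsto\norm{f_h}_h$ is upper semicontinuous on $U$ and that its supremum is a bounded seminorm in $f$. The values $f_h$ are dense in $\A_h$ by \ref{S2}. Sections over different charts are compatible, as we see by multiplying with cut-off functions. A family of local sections with these properties is continuous for a unique Banach bundle topology: apply \cite[Proposition 2.4]{BE} to its locally uniform limits.

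The same argument now works with parameters. Let $W$ be a Hausdorff space with a continuous map to $U$, and let $\Theta\in\Sect(W\times_UL_U,\B)$. By \ref{S2} and the bound just obtained, $\sup_w\norm{\Theta(w,\cdot)}$ is a bounded seminorm in $\Theta$. So $w\mapsto\Theta(w,\cdot)$ is a continuous map to $\A$, because this holds for elementary tensors. If $W\to U$ is constant, then the pointwise integral of $\Theta$ against a Radon measure on $W$ equals the Banach space valued integral, for the same reason.

Let $U_1,U_2,U$ be charts with $U_1U_2\subseteq U$, and let $f\in\Sect(L_{U_1},\B)$ and $g\in\Sect(L_{U_2},\B)$. Taking $W=U_1\times_{s,r}U_2$ and $\Theta=f\star g$ shows that $(h,k)\mapsto f_hg_k$ is continuous. Also $\Phi(f^*)=\Phi(f)^*$. Since the multiplication is contractive and the involution is isometric, both are continuous on $\A$ (compare \cite[VIII.2.4]{FD}). For arbitrary $f,g$ and $k\in H$, take $W=r(k)H$ with the constant map to $k$. Then \eqref{eq:conv} gives $\Phi(fg)(k)=(\Phi(f)\Phi(g))(k)$.

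Finally, each unit lies in a chart $U$ in which $U\cap H^0$ is closed. Restriction maps $\Sect(L_U,\B)$ to $\Sect(G,\B)$. So the topology of $\A$ over $H^0$ is that of the field from Lemma~\ref{lem:fibres}.
\end{proof}

The following definition does not presuppose a disintegration.

\begin{definition}
\label{def:decomposition}
A \emph{decomposition of $\Cst(L,\B)$ along $F$} is a Fell bundle $\A$ over $H$ with a $^*$-homomorphism $\Phi\colon\Sect(L,\B)\to\Sect(H,\A)$ such that
\begin{enumerate}
\item for each chart $U\subseteq H$, $\Phi$ restricts to a $\Cc(U)$-linear map $\Sect(L_U,\B)\to\Gc(U,\A)$ whose image has dense values in each fibre over $U$;
\item $\Phi$ induces an isomorphism $\Cst(L,\B)\cong\Cst(H,\A)$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{the:main}
Let $L$ and $H$ be locally compact, locally Hausdorff groupoids with Hausdorff object spaces and Haar systems $\nu$ and $\mu$. For a continuous functor $F\colon L\to H$ with kernel $G$, the following are equivalent:
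\begin{enumerate}
\item $\nu$ has a disintegration $\lambda$ along $F$;
\item $\Cst(L,\B)$ has a decomposition along $F$ for every Fell bundle $\B$ over $L$;
\item $\Cst(L)$ has a decomposition along $F$.
\end{enumerate}
If these hold, then a decomposition is given by the Fell bundle $\A$ above, with fibres $\Cst(L_h,\B)$ and unit fibre $\Gamma_0(H^0,\A)=\Cst(G,\B)$. It is saturated if $\B$ is saturated and all measures $\lambda^{h,x}$ are non-zero.
\end{theorem}

View $\B$ as a partial action of $L$ on $A=\Gamma_0(L^0,\B)$ by equivalences. Then $\A$ is a partial action of $H$ on $A\rtimes G$, and (2) reads $(A\rtimes G)\rtimes H\cong A\rtimes L$. It is clear that (2) implies (3). We prove the other claims in the next two subsections.

\subsection{From a disintegration to a decomposition}

Assume (1). The map $\Phi$ from Proposition~\ref{pro:bundle} satisfies the first condition in Definition~\ref{def:decomposition}. It is bounded, so it induces a $^*$-homomorphism $\Cst(L,\B)\to\Cst(H,\A)$. We construct the inverse.

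Let $C$ be a compact subset of a chart $U\subseteq H$, and let $f\in\Sect(L_U,\B)$ vanish outside $L_C$. The proof of Proposition~\ref{pro:bundle} shows that
\[
\ip ff_y=\int f_h^*f_h\dd\mu_y(h)
\]
as an integral in $\Cst(G_y,\B)$. Apply Corollary~\ref{cor:Schur} with $\varphi|_C=1$, and then Lemma~\ref{lem:fibres}. This gives
\[
\norm f_{\Cst(L,\B)}^2\le c\norm{\ip ff}_{\Cst(G,\B)}\le c\sup_y\int\norm{f_h}_h^2\dd\mu_y(h)\le c'\norm{\Phi(f)}_\infty^2,
\]
with constants depending only on $C$ and $U$. In particular, $f$ vanishes in $\Cst(L,\B)$ if $\Phi(f)=0$. Multiplying by a cut-off function, we see that such an estimate holds whenever $\Phi(f)$ is supported in $C$.

By \ref{S1}, there is therefore a unique bounded linear map $\Psi_U\colon\Gc(U,\A)\to\Cst(L,\B)$ with $\Psi_U(\Phi(f))=f$. By density, these maps are compatible with inclusions of charts. Lemma~\ref{lem:glue} combines them into a bounded linear map $\Psi$ on $\Sect(H,\A)$. It is a $^*$-homomorphism because it is one on the dense image of $\Phi$. So it extends to $\Cst(H,\A)$, and the extension is inverse to $\Phi$. This proves (2).

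Let $\B$ be saturated. Then the products $f(m)g(n)$ span a dense subspace of $\Sect(L_h\times_{s,r}L_k,\B)$ by \ref{S1}. If all $\lambda^{h,x}$ are non-zero, then integration maps this space onto $\Sect(L_{hk},\B)$ by \ref{S4}. So $\A_h\A_k$ spans a dense subspace of $\A_{hk}$.

\subsection{From a decomposition to a disintegration}

Now let $(\A,\Phi)$ be any decomposition of $\Cst(L)$, and write $\tilde f=\Phi(f)$. The image of $\Sect(L_U)$ is dense in $\Gc(U,\A)$ by \ref{S1}.

Let $V_1,V_2\subseteq L$ be charts such that the open set $V_1V_2$ is Hausdorff. The Haar system gives a continuous family of non-zero measures along the multiplication map $V_1\times_{s,r}V_2\to V_1V_2$. So \ref{S1} and \ref{S4} show that
\begin{equation}
\label{eq:factor}
\{b\eta:b\in\Cc(V_1),\ \eta\in\Cc(V_2)\}\text{ spans a dense subspace of }\Cc(V_1V_2).
\end{equation}

For $x\in L^0$ and $y=F(x)$, let $\pi_x$ be the regular representation on $\Hils_x=\mathcal L^2(Lx,\nu_x)$. We identify elements of $\Sect(L)$ with their restrictions in $\Hils_x$, so that $\pi_x(f)\xi=f\xi$. This representation is bounded by Proposition~\ref{pro:bounded} and nondegenerate by \eqref{eq:factor}. Hence there is a nondegenerate representation $\rho_x$ of $\Cst(H,\A)$ with $\rho_x(\tilde f)=\pi_x(f)$.

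Corollary~\ref{cor:Schur} for the identity functor on $H$ gives a representation of $D=\Gamma_0(H^0,\A)$ on $\Hils_x$, which we also denote by $\rho_x$. For a bounded continuous function $q$ on $Hy$, let $M_x(q)$ be multiplication by $q\circ F$.

\begin{lemma}
\label{lem:mixed}
Let $C$ be a compact subset of a chart $W\subseteq H$. There is a constant $c$, independent of $x$, such that all $b_i\in\Gamma_C(W,\A)$ and $q_i\in\Cc(Hy)$ satisfy
\[
\Bigl\lVert\sum\rho_x(b_i)M_x(q_i)\Bigr\rVert\le c\sup\Bigl\{\Bigl\lVert\sum q_i(t)b_i(k)\Bigr\rVert:t\in Hy,\ s(k)=r(t)\Bigr\}.
\]
\end{lemma}

\begin{proof}
We first show that $\rho_x(D)$ commutes with $M_x(q)$ for $q\in\Cc(Hy)$. For open $N\subseteq Hy$, let $\Hils_N$ be the closure of $\Cc(Lx\cap L_N)$. By \eqref{eq:factor}, it is the closed span of the vectors $\pi_x(b)\eta$ with $b\in\Sect(L_U)$ and $\eta\in\Sect(L_T)$, for charts $U,T$ with $UT\cap Hy\subseteq N$. For $d\in D$, the section $d\cdot\tilde b\in\Gc(U,\A)$ is a limit of sections $\tilde b_n$ with $b_n\in\Sect(L_U)$. So
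\[
\rho_x(d)\pi_x(b)\eta=\lim\pi_x(b_n)\eta\in\Hils_N.
\]
Thus $\rho_x(D)$ commutes with the projection onto $\Hils_N$. Each $M_x(q)$ is a norm limit of linear combinations of such projections.

For $\chi\in\Cz(H^0)$, we have $\rho_x(\chi\cdot b)=M_x(\chi\circ r)\rho_x(b)$. This holds for $b=\tilde f$ by the linearity of $\Phi$ over functions, and then for all $b$ by density. Hence $\rho_x(\chi\cdot d)=M_x(\chi\circ r)\rho_x(d)$ for $d\in D$. Consider an irreducible representation of the $\Cst$-algebra generated by the products $M_x(q)\rho_x(d)$. By what we have shown, it maps such a product to $q(t)\sigma(d(r(t)))$ for some $t\in Hy$ and some representation $\sigma$ of $\A_{r(t)}$.

Now Corollary~\ref{cor:Schur} for the identity functor on $H$ gives a constant $c_0$, depending only on $C$ and $W$, with
\begin{align*}
\Bigl\lVert\sum\rho_x(b_i)M_x(q_i)\Bigr\rVert^2
&\le c_0\Bigl\lVert\sum_{i,j}M_x(\overline{q_i}q_j)\rho_x(\ip{b_i}{b_j})\Bigr\rVert\\
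&\le c_0\sup_{t\in Hy}\int\Bigl\lVert\sum q_i(t)b_i(k)\Bigr\rVert^2\dd\mu_{r(t)}(k).
\end{align*}
The numbers $\mu_{r(t)}(C)$ are uniformly bounded.
\end{proof}

Fix $l_0\in L$. Choose charts $U\ni F(l_0)$ and $T\ni1_{F(s(l_0))}$ in $H$ such that $U'=UT$ and $W=U^{-1}U$ are charts. Choose charts $V_1\subseteq L_U$ around $l_0$ and $V_2\subseteq L_T$ around $1_{s(l_0)}$ so small that $V=V_1V_2$ is a chart, and that $V_2$, $V_3=V_1^{-1}V_1$ and $V_3V_2$ lie in one common chart. We say that $w\in\Cc(V)$ \emph{has a continuous density} if there is a continuous function $w^\flat$ on $U'\times_{s,F}L^0$ with
\begin{equation}
\label{eq:density}
\int\varphi(F(l))w(l)\dd\nu_x(l)=\int\varphi(u)w^\flat(u,x)\dd\mu_{F(x)}(u)
\end{equation}
for all $x\in L^0$ and $\varphi\in\Cc(U')$.

\begin{lemma}
\label{lem:density}
If $a,b\in\Cc(V_1)$ and $\xi,\eta\in\Cc(V_2)$, then the pointwise product $w=\overline{(a\xi)}\cdot(b\eta)$ has a continuous density.
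\end{lemma}

\begin{proof}
Choose $q\in\Cc(T)$ equal to $1$ on $F(\supp\eta)$. On the Hausdorff space of triples $(u,k,t)\in U'\times W\times T$ with $s(u)=s(t)$ and $s(k)=r(t)$, put
\[
\Theta(u,k,t)=q(t)\,\tilde a(ut^{-1}k^{-1})^*\,\tilde b(ut^{-1})\in\A_k.
\]
This section is continuous with compact support, as we see in the coordinates $(ut^{-1}k^{-1},ut^{-1},t)$. For $\psi\in\Cc(U)$, the function $f=a^*(\psi\cdot b)$ lies in $\Cc(V_3)$, and
\begin{equation}
\label{eq:localise}
\tilde f(k)=\int\psi(h)\,\tilde a(hk^{-1})^*\,\tilde b(h)\dd\mu_{s(k)}(h).
\end{equation}
Letting $\psi$ concentrate at $ut^{-1}$ shows that $\Theta(u,k,t)$ lies in the closure of $\{\tilde f(k):f\in\Cc(V_3)\}$. So partitions of unity give finite sums
\[
\Theta_n(u,k,t)=\sum_ip_i(u)q_i(t)\tilde f_i(k),\qquad\norm{\Theta-\Theta_n}_\infty\le1/n,
\]
with $p_i\in\Cc(U')$, $q_i\in\Cc(T)$ and $f_i\in\Cc(V_3)$. We may arrange that all $\tilde f_i$, as well as all sections \eqref{eq:localise}, are supported in a compact set $C\subseteq W$ independent of $n$. Put
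\[
w_n(u,x)=\sum_ip_i(u)\ip\xi{\pi_x(f_i)M_x(q_i)\eta}_{\Hils_x}.
\]
This function is continuous. Indeed, $\xi$ and $f_i(q_i\cdot\eta)$ are continuous with compact support in one common chart.

Fix $x$ and $\varphi\in\Cc(U')$, and let $y=F(x)$. Let $I$ be the left side of \eqref{eq:density}, so that $I=\ip{\pi_x(a)\xi}{M_x(\varphi)\pi_x(b)\eta}$. Given $\delta>0$, choose $\varphi_j\in\Cc(U)$ and $\psi_j\in\Cc(T)$ with
\[
\Bigl\lvert\varphi(ht)-\sum_j\varphi_j(h)\psi_j(t)\Bigr\rvert\le\delta
\]
for all composable $(h,t)\in F(\supp b)\times\supp q$. Estimating the convolution $b\eta$ pointwise gives
\[
I=\sum_j\bigl\langle\xi,\rho_x\bigl(\tilde a^*(\varphi_j\cdot\tilde b)\bigr)M_x(\psi_jq)\eta\bigr\rangle+O(\delta).
\]
The section $\tilde b$ is supported in $F(\supp b)$ because $\Phi$ is $\Cc(U)$-linear. So \eqref{eq:localise} and the substitution $u=ht$ give
\[
\sum_j\psi_j(t)q(t)\bigl(\tilde a^*(\varphi_j\cdot\tilde b)\bigr)(k)=\int\varphi(u)\Theta(u,k,t)\dd\mu_y(u)+O(\delta),
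\]
uniformly for $t\in T\cap Hy$ and $s(k)=r(t)$. On the other hand,
\begin{align*}
\int\varphi(u)w_n(u,x)\dd\mu_y(u)&=\sum_i\mu_y(\varphi p_i)\ip\xi{\rho_x(\tilde f_i)M_x(q_i)\eta},\\
\sum_i\mu_y(\varphi p_i)q_i(t)\tilde f_i(k)&=\int\varphi(u)\Theta_n(u,k,t)\dd\mu_y(u).
\end{align*}
Apply Lemma~\ref{lem:mixed} to the difference of the two sums of operators, and let $\delta\to0$. We get
\[
\Bigl\lvert I-\int\varphi(u)w_n(u,x)\dd\mu_y(u)\Bigr\rvert\le\frac cn\,\mu_y(\abs\varphi)\,\norm\xi_{\Hils_x}\norm\eta_{\Hils_x}.
\]
The last two norms are bounded in $x$, and $\mu_y$ has full support. Hence $(w_n)$ is a uniform Cauchy sequence. Its limit is a continuous density of $w$.
\end{proof}

We can now finish the proof of Theorem~\ref{the:main}. Let $\mathcal W\subseteq\Cc(V)$ be the linear span of the functions in Lemma~\ref{lem:density}. Any $f\in\Cc(V)$ equals $\overline\chi\cdot f$ for a cut-off function $\chi$. So \eqref{eq:factor} shows that $f$ is a uniform limit of functions $w_n\in\mathcal W$ supported in a fixed compact set. It also gives a function $w_0\ge0$ in $\mathcal W$ that is at least $1$ on this set. Since $\mu$ has full support, taking densities is a positive linear map. Thus
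\[
\abs{w_n^\flat-w_m^\flat}\le\norm{w_n-w_m}_\infty\,w_0^\flat.
\]
So every $f\in\Cc(V)$ has a continuous density. It vanishes outside $(F,s)(\supp f)$.

The charts $V$ cover $L$. By \ref{S2} and partitions of unity, the measure $F_*(f\nu_x)$ has a density in $\Cc(Hy)$ with respect to $\mu_y$ for every $f\in\Cc(Lx)$. Let $\lambda_{h,x}(f)$ be its value at $h$. This is a positive functional with $\lambda_{h,x}(\varphi\cdot f)=\varphi(h)\lambda_{h,x}(f)$. So it is a Radon measure on $L_h\cap Lx$, and $\nu_x=\int\lambda_{h,x}\dd\mu_y(h)$. The family is continuous because $\lambda_{h,x}(f)=f^\flat(h,x)$ for $f\in\Cc(V)$. Inversion turns it into a disintegration. Hence (3) implies (1).\qed

\section{Special cases and applications}
\label{sec:applications}

\subsection{Fibrations and partial fibrations}

Proposition~\ref{pro:partial} and Theorem~\ref{the:main} give the following.

\begin{corollary}
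Let $F\colon L\to H$ be a partial fibration whose kernel $G$ and target $H$ have Haar systems. Give $L$ the induced Haar system. For every Fell bundle $\B$ over $L$, there is an isomorphism $\Cst(L,\B)\cong\Cst(H,\A)$, where $\A$ has fibres $\Cst(L_h,\B)$ and unit fibre $\Cst(G,\B)$. If $F$ is a fibration and $\B$ is saturated, then $\A$ is saturated.
\end{corollary}

This contains \cite[Theorem 6.2]{BM}, without second countability, separability or any assumed theorems.

\begin{example}
Let $L$ be the pair groupoid of $\R$ with Lebesgue measure. Let $H=\R$ and $F(x,x')=\theta(x)-\theta(x')$. For $\theta(x)=\abs x^{1/2}$, the functor is not a partial fibration. Yet there is a disintegration, namely
\[
\lambda^{h,x}(f)=2t\bigl(f(x,t^2)+f(x,-t^2)\bigr),\qquad t=\max\{\theta(x)-h,0\}.
\]
So Theorem~\ref{the:main} applies. For $\theta(x)=x^2$, the densities of $F_*(f\nu^x)$ can be unbounded. Hence there is no decomposition along $F$. The algebra $\Cst(L)$ is the same in both cases, so the criterion does not concern abstract isomorphisms.
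\end{example}

\subsection{Functors to \'etale groupoids}

The next result confirms the expectation in \cite[Remark 6.11]{BM}. The groupoid $L$ need not be \'etale.

\begin{corollary}
\label{cor:etale}
Let $H$ be \'etale, with counting measures, and let $L$ have any Haar system $\nu$. Then $\Cst(L,\B)$ decomposes along every continuous functor $F\colon L\to H$, for every Fell bundle $\B$. The unit fibre is $\Cst(G,\B)$, formed with the restriction of $\nu$.
\end{corollary}

\begin{proof}
Let $\lambda^{h,x}$ be the restriction of $\nu^x$ to $L_h$. If $U$ is an open bisection and $f\in\Sect(L_U)$, then $\lambda^{h,x}(f)=\nu^x(f)$ for $h\in U$. So $\lambda$ is continuous, and \eqref{eq:dis} is clear.
\end{proof}

\subsection{Arbitrary functors}

Every functor between abstract groupoids is an equivalence followed by a fibration \cite{Brown}. We use a measured version of this factorisation. For functors to groups, it underlies the duality for skew products; compare \cite{KQR,KMQW}.

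Let $F\colon L\to H$ be any continuous functor between groupoids with Haar systems $\nu$ and $\mu$. Let $X$ be the disjoint union of a family of charts covering $H$, and let $Y=X\times_{s,F}L^0$. This Hausdorff space has canonical maps $p\colon Y\to H$ and $z\colon Y\to L^0$. Lifting $\mu_{F(x)}$ to each chart gives a continuous family $(\beta_x)$ of non-zero measures with full support along $z$. The pull-back groupoid
\[
L[Y]=\{(u,l,u')\in Y\times L\times Y:z(u)=r(l),\ z(u')=s(l)\}
\]
carries the Haar system $\dd\beta_{s(l)}(u')\dd\nu^{z(u)}(l)$. Fell bundles over $L$ pull back to it. Define
\[
F'\colon L[Y]\to H,\qquad F'(u,l,u')=p(u)F(l)p(u')^{-1},
\]
and let $G'$ be the kernel of this functor. If $H$ is Hausdorff and $X=H$, then $G'$ is the skew product groupoid of $F$.

\begin{theorem}
\label{the:Morita}
For every continuous functor $F\colon L\to H$ between groupoids with Haar systems and every Fell bundle $\B$ over $L$, the algebra $\Cst(L,\B)$ is Morita--Rieffel equivalent to $\Cst(H,\A)$ for a Fell bundle $\A$ over $H$ with unit fibre $\Cst(G',\B)$. If $\B$ is saturated, so is $\A$.
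\end{theorem}

\begin{proof}
The map $(u,l,u')\mapsto(F'(u,l,u'),u,l)$ is a local homeomorphism onto the space of triples $(h,u,l)$ with $r(h)=r(p(u))$ and $z(u)=r(l)$. Indeed, it is the pull-back of $X\to H$ along $(h,u,l)\mapsto h^{-1}p(u)F(l)$. Compose the counting measures on its fibres with the measures $\nu^{z(u)}$ in the variable $l$. This gives a continuous family of non-zero measures with full support along $(F',r)$.

For fixed $u$ and $l$, the map $h\mapsto h^{-1}p(u)F(l)$ sends $\mu^{r(p(u))}$ to $\mu_{F(s(l))}$. So this family is a disintegration of the Haar system of $L[Y]$. Theorem~\ref{the:main} gives $\Cst(L[Y],\B)\cong\Cst(H,\A)$, with the asserted properties of $\A$.

It remains to compare $\Cst(L[Y],\B)$ with $\Cst(L,\B)$. Form $L[Y\sqcup L^0]$, using point masses on the second summand. Apply Corollary~\ref{cor:etale} to its canonical functor to the pair groupoid on two points. The fibre at one of the non-unit arrows is a Hilbert $\Cst(L[Y],\B)$-$\Cst(L,\B)$-bimodule, obtained by completing $\Sect(Y\times_{z,r}L,\B)$. For $\varphi,\psi\in\Cc(Y)$ and $f,g\in\Sect(L,\B)$, its inner products are
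\[
(\varphi\otimes f)^*(\psi\otimes g)=f^*(\beta(\overline\varphi\psi)\cdot g),\qquad
(\varphi\otimes f)(\psi\otimes g)^*=\varphi\otimes fg^*\otimes\overline\psi.
\]
Since all $\beta_x$ are non-zero, the first formula yields all products $f^*g$. The second yields all convolution products of two elementary tensors in $\Sect(L[Y],\B)$. Products of elements of a dense subspace span a dense subspace in any $\Cst$-algebra. So the bimodule is full on both sides.
\end{proof}

\end{document}
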